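\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Val}{Val}

\newcommand{\wt}{\widetilde}
\newcommand{\wtimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\calB}{\mathscr{B}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\calM}{\mathscr{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathscr{U}}
\newcommand{\calV}{\mathscr{V}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\numberwithin{equation}{section}

\title[A short proof of descent for analytic spaces]{A short proof of descent for non-archimedean analytic spaces}
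\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conrad and Temkin proved that twenty properties of morphisms of Berkovich spaces descend through Tate-flat covers and through extensions of the ground field. We give a short proof that handles both at once. Points of the $G$-topology are represented by ultrafilters of ordinary points, so they lift along any surjection of affinoid spaces. Descent of being boundaryless follows by applying this to an affine space over the base. We also give a short proof of the descent of goodness.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation}
One often wants to check a property of a morphism of $k$-analytic spaces after enlarging the ground field, or after replacing the target by a flat cover. Conrad and Temkin showed in \cite{CT} that this is legitimate for a long list of properties. The delicate one is the absence of boundary, because the relative interior does not commute with base change. For instance, the Gauss point of the closed unit disc lies on the boundary, but over a larger field it has rational preimages, and these are inner.

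To detect the boundary after a base change one therefore needs well-chosen preimages of a given point. In \cite{CT} they are obtained from a study of the spectra of completed tensor products of fields, combined with graded valuation theory. The aim of this paper is to show that it is enough to lift ultrafilters. The case of a ground field extension, which is the harder one in \cite{CT}, then needs no separate treatment.

\subsection*{Main results}
The three theorems below are \cite[Theorems 1.2--1.4]{CT}; our contribution is the proofs. The properties in question are numbered as in that paper.

\begin{center}
\small
\begin{tabular}{rlrlrl}
(i) & surjective & (viii) & quasi-finite & (xv) & flat\\
(ii) & zero-dimensional fibers & (ix) & topologically separated & (xvi) & quasi-smooth\\
(iii) & unramified & (x) & topologically proper & (xvii) & quasi-\'etale\\
(iv) & monomorphism & (xi) & separated & (xviii) & \'etale\\
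(v) & $G$-surjective & (xii) & proper & (xix) & open immersion\\
(vi) & locally separated & (xiii) & finite & (xx) & isomorphism\\
(vii) & boundaryless & (xiv) & closed immersion & &
\end{tabular}
\end{center}

\noindent
A {\em Tate-flat cover} is a flat $G$-surjective morphism. See Definition~\ref{surdef} for $G$-surjective and properly surjective maps. The main theorem is the following.

\begin{theorem}\label{main1}
Let $g\colon X\to Y$ be a morphism of $k$-analytic spaces, let $g'$ be its base change along a Tate-flat cover $Y'\to Y$, and let $K/k$ be an analytic field extension. If one of the morphisms $g$, $g'$, $g_K$ has a property from the list {\rm(i)--(xx)}, then all three have it.
\end{theorem}

The proof also gives the finer classification of these properties.

\begin{theorem}\label{main2}
A property from the list descends along

{\rm(1)} all surjective morphisms if and only if it is among {\rm(i)--(iv)};

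{\rm(2)} all $G$-surjective morphisms if and only if it is among {\rm(i)--(viii)};

{\rm(3)} all properly surjective morphisms if and only if it is among {\rm(i)--(xiv)};

{\rm(4)} all flat surjective morphisms if and only if it is among {\rm(i)--(iv)} or {\rm(xv)--(xvii)}.
\end{theorem}

Recall that a space is {\em good} if each of its points has an affinoid neighborhood.

\begin{theorem}\label{main3}
Let $Y$ be a $k$-analytic space.

{\rm(1)} Let $f\colon Y'\to Y$ be a morphism that maps $\Int(Y'/Y)$ onto $Y$. Goodness of $Y'$ implies that of $Y$. If $f$ is boundaryless, the two are equivalent.

{\rm(2)} For any analytic extension $K/k$, goodness of $Y$ is equivalent to goodness of $Y_K$.
\end{theorem}

\subsection*{Methods and outline of the paper}
The main argument has two steps. First, a point of the $G$-topology of an affinoid space is a prime filter of {\em subsets}, so it is induced by an ultrafilter. Ultrafilters lift along surjections of sets. Hence every properly surjective map, in particular $Y_K\to Y$, is $G$-surjective. This is done in \S\ref{Gsec}.

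Second, Temkin's criterion says that $g\colon X\to Y$ is boundaryless when certain valuative data on $X$ come from unique $G$-points. To descend this condition one has to lift such data to the base change. They are not $G$-points of $X$ in general, but after a local embedding of $X$ into $\bfA^n_Y$ they become $G$-points of $\bfA^n_Y$, and the first step lifts them. This is Theorem~\ref{Gdesc}.

The rest of \S\ref{setsec} deals with the set-theoretic and topological properties, the latter again by ultrafilters. In \S\ref{flatsec} we treat flatness and finish the proofs of Theorems~\ref{main1} and~\ref{main2}. Theorem~\ref{main3} is proved in \S\ref{goodsec}. It amounts to descending affineness of a set of valuations, and we do this by writing down generators as coefficients of explicit polynomials.

Beyond the foundations in \cite{Ber90,Ber93}, we rely on Temkin's reduction of germs \cite{Tem04} and Ducros's theory of flatness \cite{Duc18}. The results that we take from these two sources are stated where they are needed, and the proof in \cite{CT} rests on them as well. No result of \cite{CT} is used.

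\subsection*{A comparison with earlier work}
The following parts of the original proof of Theorem~\ref{main1} are no longer needed: the surjectivity theorem for the reduction of $\calM(K\wtimes_kL)$, descent of properness for birational spaces, the theory of graded fields in general position, and the construction of test points \cite[2.7, 2.4, 7.4, 11.1]{CT}. Neither is the openness theorem for graded Riemann--Zariski spaces \cite[7.2.5]{Duc18}. For goodness, Lemma~\ref{affine} replaces the affine case of \cite[8.1]{CT} and the results on finiteness and intersections of integral closures that prepare it.

We keep from \cite{CT} the division of the list into blocks, the way the remaining properties are expressed through the basic ones, the arguments for (i)--(iv) and (xv)--(xx), and the counterexamples for Theorem~\ref{main2}. Minimal polynomials, Gauss valuations and the use of a transcendence basis in \S\ref{goodsec} also occur there. We do not revisit the results of that paper on strictness and ampleness.

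The description of points by prime filters, and the density of ordinary points for the constructible topology that underlies Lemma~\ref{ultra}, are well known; see Huber \cite[\S4]{Hub93}, van der Put and Schneider \cite{PS95}, and Kedlaya \cite[\S1]{Ked15}. The set $\Val(X/Y)$ of \S\ref{setsec} is modeled on Huber's universal compactification \cite[\S5.1]{Hub96}. For adic spaces, points are lifted to fiber products by amalgamating valuations, see \cite[\S\S2--3]{Ked15}. Daylies \cite{Day21} recovers some results of \cite{CT} by means of flat multisections, a method that does not cover arbitrary field extensions.

\subsection*{Terminology and notation}
Analytic spaces are those of \cite{Ber93}. They need not be good, strict or Hausdorff, and the valuation of $k$ may be trivial. A {\em domain} is an analytic domain, and compact spaces are Hausdorff. Each point has a basis of compact neighborhoods that are finite unions of affinoid domains containing it.

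For $g\colon X\to Y$, property (ii) allows empty fibers, (iii) means $\Omega_{X_G/Y_G}=0$, and (vi) means that $X$ has an open covering by spaces separated over $Y$. Property (vii) means $\Int(X/Y)=X$; such morphisms are called closed in \cite{Ber93,Tem04}. Property (ix) means that distinct points of a fiber have disjoint neighborhoods in $X$, and (x) that $g$ is universally closed as a continuous map.

A {\em base change map} $f\colon Y'\to Y$ is either a morphism of analytic spaces over the same field or a projection $Y_K\to Y$. Given a morphism $g\colon X\to Y$, we always write
\[
\xymatrix{X'\ar[r]^{f'}\ar[d]_{g'} & X\ar[d]^g\\ Y'\ar[r]^f & Y}
\]
with $X'=X\times_YY'$ or $X'=X_K$, respectively. In the second case, whenever we choose an affinoid (resp.\ compact) domain in the preimage of an affinoid (resp.\ compact) domain $V\subseteq Y$, we choose $V_K$. The following facts are standard; see \cite[\S1.4]{Ber93}, and \cite{Gru66} for the non-vanishing of completed tensor products behind the first.
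\begin{itemize}
\item[(B1)] The map $Y_K\to Y$ is onto, and any pair $(x,y')$ with $g(x)=f(y')$ comes from a point of $X'$.
\item[(B2)] If $X$, $Y$ and $Y'$ are affinoid (resp.\ compact), then so is $X'$.
\end{itemize}

Ultrafilters are taken in the algebra of all subsets. We lift them as follows.
\begin{itemize}
\item[(U)] Let $\phi\colon S'\to S$ be a map of sets, $\calB$ a filter base on $S'$, and $\calU$ an ultrafilter on $S$ containing $\phi(B)$ for all $B\in\calB$. Then $\calU=\phi(\calU')$ for an ultrafilter $\calU'\supseteq\calB$.
\end{itemize}
Indeed, the sets $B\cap\phi^{-1}(A)$ with $B\in\calB$ and $A\in\calU$ form a filter base, and any ultrafilter containing it will do.

\section{First results on $G$-points}\label{Gsec}

\subsection*{Ultrafilters}
A {\em $G$-point} of $X$ is a point of the site $X_G$. Concretely, it is a family $\xi$ of non-empty domains that contains $X$, is stable under finite intersections and passage to larger domains, and has the property that every $G$-covering of a member of $\xi$ contains a member of $\xi$. We write $|X_G|$ for the set of $G$-points.

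Every domain is $G$-covered by affinoid ones, so every member of $\xi$ contains an affinoid member, and the affinoid members determine $\xi$. For a domain $W$ we identify $|W_G|$ with $\{\xi\in|X_G| : W\in\xi\}$. A base change map acts on $G$-points by $f(\eta')=\{W : f^{-1}(W)\in\eta'\}$.

\begin{definition}\label{surdef}
A base change map $f\colon Y'\to Y$ is {\em $G$-surjective} if $|Y'_G|\to|Y_G|$ is onto. It is {\em properly surjective} if each affinoid domain of $Y$ is the union of the images of finitely many affinoid domains of $Y'$.
\end{definition}

The second condition clearly holds for $Y_K\to Y$, and for the morphisms called properly surjective in \cite[3.11]{CT}.

\begin{lemma}\label{ultra}
Let $Y$ be affinoid. For an ultrafilter $\calU$ on $Y$, let $\xi_\calU$ be the family of domains that contain an affinoid domain belonging to $\calU$.

{\rm(1)} The family $\xi_\calU$ is a $G$-point. If $f\colon Y'\to Y$ is a base change map with $Y'$ affinoid, then $f(\xi_{\calU'})=\xi_{f(\calU')}$ for every ultrafilter $\calU'$ on $Y'$.

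{\rm(2)} Every $G$-point of $Y$ is of the form $\xi_\calU$.
\end{lemma}
\begin{proof}
(1) Affinoid domains of $Y$ are stable under finite intersections, hence so is $\xi_\calU$. Let $V\in\calU$ be an affinoid domain inside a domain with a $G$-covering $\{W_i\}$. Then $V$ is a finite union of affinoid domains, each contained in some $W_i$, and one of them belongs to $\calU$. Thus $\xi_\calU$ is a $G$-point. Preimages of affinoid domains under $f$ are affinoid, so $f(\xi_{\calU'})$ and $\xi_{f(\calU')}$ have the same affinoid members.

(2) Given $\xi$, consider the sets $V-(V_1\cup\dots\cup V_n)$, where $n\ge0$ and $V\in\xi$, $V_i\notin\xi$ are affinoid domains. They are stable under finite intersections. They are non-empty, since otherwise the $V\cap V_i$ would form a $G$-covering of $V$ with no member in $\xi$. If $\calU$ is an ultrafilter containing all these sets, then $\xi$ and $\xi_\calU$ have the same affinoid members.
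\end{proof}

\begin{theorem}\label{lift}
A properly surjective base change map $f\colon Y'\to Y$ is $G$-surjective. In particular, $Y_K\to Y$ is $G$-surjective for every $K/k$.
\end{theorem}
\begin{proof}
Let $\eta\in|Y_G|$. Choose an affinoid $V\in\eta$ and an ultrafilter $\calU$ on $V$ with $\eta=\xi_\calU$. Write $V=f(V'_1)\cup\dots\cup f(V'_n)$ with $V'_i$ affinoid. Some $f(V'_i)$ lies in $\calU$, so $\calU$ lifts to an ultrafilter $\calU'$ on $V'_i$ by (U). Then $f(\xi_{\calU'})=\eta$.
\end{proof}

\subsection*{Flat covers}
We use the following theorem of Ducros \cite[9.2.1]{Duc18}, which is due to Raynaud in the strict case \cite[5.11]{BL93}.
\begin{itemize}
\item[(F)] The image of a flat morphism of affinoid spaces is a compact domain.
\end{itemize}

\begin{lemma}\label{tate}
A Tate-flat cover $f\colon Y'\to Y$ is properly surjective.
\end{lemma}
\begin{proof}
Let $V\subseteq Y$ be an affinoid domain and let $\{V'_i\}$ be the family of all affinoid domains of $f^{-1}(V)$. If no finite union of the sets $f(V'_i)$ equals $V$, then there is an ultrafilter $\calU$ on $V$ containing none of them. Lift $\xi_\calU$ to a $G$-point $\eta'$ of $Y'$. Since $f^{-1}(V)\in\eta'$, some $V'_i$ belongs to $\eta'$. By (F) the set $f(V'_i)$ is a domain, and its preimage contains $V'_i$. Hence $f(V'_i)\in\xi_\calU\subseteq\calU$, a contradiction.
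\end{proof}

\subsection*{Reduction of germs}
All gradings are by $\bfR^\times_{>0}$, and $\wt L$ denotes the graded reduction of a valued field $L$. For an extension $E/\kappa$ of graded fields, $\bfP_{E/\kappa}$ is the set of graded valuation rings of $E$ that contain $\kappa$. Those containing given homogeneous elements $a_1,\dots,a_n$ form the {\em affine} subset $\bfP_{E/\kappa}\{a_1,\dots,a_n\}$, and the affine subsets are a basis of the topology. For a point $x$ of a space $X$ with ground field $L$, put $\bfP_x=\bfP_{\wt{\calH(x)}/\wt L}$.

Temkin attaches to the germ $(X,x)$ a non-empty spectral space $\wt X_x$ with a local homeomorphism $\wt X_x\to\bfP_x$, functorially for base change maps. We need four of its properties.
\begin{itemize}
\item[(R1)] The rule $W\mapsto\wt W_x$ is a bijection from germs at $x$ of domains containing $x$ to non-empty quasi-compact open subsets of $\wt X_x$. It preserves finite unions and intersections \cite[4.5]{Tem04}.
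\item[(R2)] Let $g\colon X\to Y$ be a morphism and $y=g(x)$. The map $\wt X_x\to\bfP_x\times_{\bfP_y}\wt Y_y$ is injective if and only if $g$ is separated on a neighborhood of $x$. It is bijective if and only if $x\in\Int(X/Y)$ \cite[4.8(iii), 5.2]{Tem04}.
\item[(R3)] Let $x'\in X'$ have images $x$, $y'$, $y$. If $f$ is a morphism, then $\wt X'_{x'}$ is the fiber product of $\wt X_x$ and $\wt Y'_{y'}$ over $\wt Y_y$, formed after pulling all three back to $\bfP_{x'}$. If $f$ is a ground field extension, then $\wt X'_{x'}=\wt X_x\times_{\bfP_x}\bfP_{x'}$, and likewise for $\wt Y'_{y'}$ \cite[4.6, 5.3]{Tem04}.
\item[(R4)] The point $x$ has an affinoid neighborhood if and only if $\wt X_x\to\bfP_x$ is injective with affine image \cite[5.1]{Tem04}.
\end{itemize}
In both cases of (R3), a point of $\wt X'_{x'}$ is thus the same as a compatible triple
\begin{equation}\label{triple}
(\xi,v',\eta')\in\wt X_x\times\bfP_{x'}\times\wt Y'_{y'}.
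\end{equation}
Compatibility means that $\xi$ and $\eta'$ have the same image in $\wt Y_y$, and that $v'$ restricts to their images in $\bfP_x$ and $\bfP_{y'}$. For a ground field extension, $\eta'$ is determined by $\xi$ and $v'$.

The next lemma is known, see \cite[\S9.1]{Tem16} and \cite[9.10]{CT}. We include its short proof.

\begin{lemma}\label{points}
There is a bijection $\coprod_{x\in X}\wt X_x\to|X_G|$ compatible with base change maps. It sends $\xi\in\wt X_x$ to the family of domains $W\ni x$ with $\xi\in\wt W_x$.
\end{lemma}
\begin{proof}
This family is a $G$-point by (R1). Compatibility holds because, by (R3), the reduction of the preimage of a domain is the preimage of its reduction. Every $G$-point has an affinoid member, so for bijectivity we may assume that $X$ is affinoid.

By compactness, the affinoid members of a $G$-point have a common point $x$, which then lies in all members. Any domain that is a neighborhood of $x$ is a member, since together with $X-\{x\}$ it $G$-covers $X$. Hence $x$ is unique, and membership of a domain depends only on its germ at $x$. By (R1), the $G$-points with a given $x$ are therefore the prime filters of quasi-compact open subsets of $\wt X_x$. As $\wt X_x$ is spectral, these are its points.
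\end{proof}

In particular, $G$-surjective maps are surjective. Also, if $X$ is a closed subspace of $D$, then $\wt X_x=\wt D_x$ for $x\in X$ by (R2). So $|X_G|$ consists of the $G$-points of $D$ lying over points of $X$.

\begin{lemma}\label{tube}
If a morphism $g\colon X\to Y$ is $G$-surjective, then so is its base change $g'$ along any base change map $f$.
\end{lemma}
\begin{proof}
Let $\eta'\in|Y'_G|$ and choose $\xi\in|X_G|$ with $g(\xi)=f(\eta')$. To lift $\eta'$ we will use only $\xi$, so we may replace $Y$, $X$, $Y'$ by affinoid members of $g(\xi)$, $\xi$, $\eta'$. Write $\eta'=\xi_\calU$. Present $X$ as the closed subspace $h_1=\dots=h_m=0$ of a closed polydisc $p\colon D\to Y$. For $\eps>0$ let $D_\eps\subseteq D$ be the affinoid domain where all $|h_j|\le\eps$.

The morphism $D_\eps\to Y$ is quasi-smooth, hence flat, so $p(D_\eps)$ is a domain by (F). It contains $g(X)$, so it belongs to $g(\xi)=f(\eta')$. Therefore $\calU$ contains $f^{-1}(p(D_\eps))$, which equals $p'(D'_\eps)$ by (B1). By (U), we can lift $\calU$ to an ultrafilter $\calV$ on $D'$ containing every $D'_\eps$. The $G$-point $\xi_\calV$ maps to $\eta'$ and lies over a point of $\bigcap_\eps D'_\eps=X'$. So it is a $G$-point of $X'$.
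\end{proof}

\section{Set-theoretic and topological descent}\label{setsec}

Fix a morphism $g\colon X\to Y$ and a base change map $f\colon Y'\to Y$. The hypotheses on $f$ in the following three theorems are successively stronger, so each proof may use the preceding theorems.

\subsection*{Surjective descent}

\begin{theorem}\label{surdesc}
If $f$ is surjective, then each of {\rm(i)--(iv)} holds for $g$ if and only if it holds for $g'$.
\end{theorem}
\begin{proof}
The fiber of $g'$ over $y'$ is a ground field extension of the fiber of $g$ over $f(y')$. Such an extension changes neither emptiness nor dimension, which settles (i) and (ii). The coherent sheaf $\Omega_{X'_G/Y'_G}$ is the pullback of $\Omega_{X_G/Y_G}$ along the surjection $f'$, and a coherent sheaf vanishes when all its fibers do. This settles (iii).

For (iv), we claim that $g$ is a monomorphism if and only if it is unramified and the diagonal $\delta\colon X\to X\times_YX$ is onto. Monomorphisms are the morphisms for which $\delta$ is an isomorphism, so the two conditions are necessary. Assume they hold, and let $U\subseteq X$ and $V\subseteq Y$ run through the affinoid domains with $g(U)\subseteq V$. Since $\delta$ is onto, $U\times_VU$ is the preimage of $U$ under the first projection, so these domains $G$-cover $X\times_YX$. Over $U\times_VU$, the morphism $\delta$ is a surjective closed immersion with source $U$. Its ideal $I$ is nilpotent and $I/I^2=0$, so $I=0$. This proves the claim. The diagonal of $g'$ is a surjective base change of $\delta$, so (iv) follows from (i) and (iii).
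\end{proof}

\subsection*{$G$-surjective descent}
Consider the set
\[
\Val(X/Y)=\coprod_{x\in X}\bfP_x\times_{\bfP_{g(x)}}\wt Y_{g(x)},
\]
whose elements we write as $(x,v,\eta)$. Lemma~\ref{points} gives a map $c_g\colon|X_G|\to\Val(X/Y)$. By (R2), $g$ is locally separated (resp.\ boundaryless) if and only if $c_g$ is injective (resp.\ bijective). The useful feature of $\Val(X/Y)$ is that it involves $X$ only through its points and their completed residue fields.

\begin{theorem}\label{Gdesc}
If $f$ is $G$-surjective, then each of {\rm(v)--(viii)} holds for $g$ if and only if it holds for $g'$.
\end{theorem}
\begin{proof}
(v) If $g'$ is $G$-surjective, then so is $f\circ g'=g\circ f'$, and hence so is $g$. The converse is Lemma~\ref{tube}.

(vi) and (vii). The description \eqref{triple} says that the square of sets
\[
\xymatrix{
|X'_G|\ar[r]\ar[d]_{c_{g'}} & |X_G|\ar[d]^{c_g}\\
\Val(X'/Y')\ar[r]^{\pi_X} & \Val(X/Y)}
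\]
is Cartesian. So it suffices to prove that $\pi_X$ is onto.

Let $(x,v,\eta)\in\Val(X/Y)$. Choose an affinoid $V\in\eta$ and an affinoid domain $U\subseteq g^{-1}(V)$ containing $x$. Replacing $X$, $Y$, $Y'$ by $U$, $V$, $f^{-1}(V)$, we may assume that $X$ and $Y$ are affinoid. Then $X$ is a closed subspace of a closed polydisc over $Y$, which is a domain in $Z=\bfA^n_Y$. The inclusion $X\subseteq Z$ preserves completed residue fields, so $\Val(X/Y)$ is the part of $\Val(Z/Y)$ lying over $X$. The same holds for $X'\subseteq Z'$, and $X'$ is the preimage of $X$ in $Z'$. Hence it suffices to prove that $\pi_Z$ is onto.

Now $Z\to Y$ and $Z'\to Y'$ are boundaryless, so $\pi_Z$ is the map $|Z'_G|\to|Z_G|$. It is onto by Theorem~\ref{lift} if $f$ is a ground field extension, and by Lemma~\ref{tube} applied to $f$ if $f$ is a morphism.

(viii) This is the conjunction of (ii) and (vii), by \cite[3.1.10]{Ber93}.
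\end{proof}

\subsection*{Properly surjective descent}
For an ultrafilter $\calU$ on $X$ and a limit $y$ of $g(\calU)$, let $\Lambda(\calU,y)$ be the set of limits of $\calU$ in $g^{-1}(y)$. The map $g$ is topologically proper if and only if all these sets are non-empty \cite[I, \S10.2, Theorem~1]{Bou}. It is topologically separated if and only if each of them has at most one element, because two points lack disjoint neighborhoods exactly when some ultrafilter converges to both.

\begin{theorem}\label{propdesc}
If $f$ is properly surjective, then each of {\rm(ix)--(xiv)} holds for $g$ if and only if it holds for $g'$.
\end{theorem}
\begin{proof}
(ix) and (x). Let $\calU'$ be an ultrafilter on $X'$ and $y'$ a limit of $g'(\calU')$. Put $\calU=f'(\calU')$ and $y=f(y')$. We first show that $f'\colon\Lambda(\calU',y')\to\Lambda(\calU,y)$ is bijective. Given $x\in\Lambda(\calU,y)$, choose compact domains $W\subseteq Y$, $N\subseteq g^{-1}(W)$ and $W'\subseteq f^{-1}(W)$ that are neighborhoods of $y$, $x$ and $y'$. The set $N'=f'^{-1}(N)\cap g'^{-1}(W')$ belongs to $\calU'$, contains all points over $(x,y')$, and is compact by (B2). So $\calU'$ has exactly one limit in $N'$. This limit lies over $(x,y')$ because $N$ and $W'$ are Hausdorff.

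It remains to show that every pair $(\calU,y)$ arises from a pair $(\calU',y')$. Some neighborhood of $y$ is a finite union of affinoid domains containing $y$, and one of them, say $V$, belongs to $g(\calU)$. By proper surjectivity, $f(V')\in g(\calU)$ for some affinoid domain $V'\subseteq f^{-1}(V)$. By (B1) we have $f'(g'^{-1}(V'))=g^{-1}(f(V'))\in\calU$, so $\calU$ lifts to an ultrafilter $\calU'$ containing $g'^{-1}(V')$. Then $g'(\calU')$ has a limit $y'$ in the compact set $V'$, and $f(y')=y$ because $V$ is Hausdorff.

The other four properties are conjunctions of earlier ones. By \cite[1.4.2, 1.5.3(iii)]{Ber93}, (xi) amounts to (vi) and (ix); (xii) amounts to (vii), (ix) and (x); and (xiii) amounts to (viii) and (xii). Finally, (xiv) amounts to (iv) and (xiii), because a finite ring homomorphism $A\to B$ with $B\otimes_AB=B$ is surjective.
\end{proof}

\section{Flat descent}\label{flatsec}

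\subsection*{Faithfully flat descent}
We recall the definition of flatness from \cite[\S4.1]{Duc18}. Let $U\ni x$ and $V\supseteq g(U)$ be affinoid domains of $X$ and $Y$. For a good space $Z$ over an analytic extension $L$ of $k$ and a morphism $Z\to V_L$, put $W=U_L\times_{V_L}Z$. One says that $g$ is {\em flat at $x$} if $\calO_{Z,z}\to\calO_{W,w}$ is flat for every such $Z$ and every $w\in W$ over $x$, where $z$ is the image of $w$. This does not depend on $U$ and $V$, and it is preserved by both kinds of base change.

\begin{theorem}\label{flatdesc}
If $f$ is a flat surjective morphism or a ground field extension, then each of {\rm(xv)--(xvii)} holds for $g$ if and only if it holds for $g'$.
\end{theorem}
\begin{proof}
Assume that $g'$ is flat, and let $x,U,V,Z,w$ be as above. If $f$ is a morphism, choose an affinoid domain $V'\subseteq f^{-1}(V)$ with $g(x)\in f(V')$ and put $Z'=Z\times_{V_L}V'_L$. If $Y'=Y_K$, put $Z'=Z_M$ for a common analytic extension $M$ of $K$ and $L$ over $k$. Let $W'$ be the base change of $W$ to $Z'$. Lift $w$ to $w'\in W'$ by (B1), and let $z'\in Z'$ be its image.

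The local homomorphisms $\calO_{Z,z}\to\calO_{Z',z'}$ and $\calO_{W,w}\to\calO_{W',w'}$ are faithfully flat, by flatness of $f$ in the first case and by \cite[2.1.3]{Ber93} in the second. The homomorphism $\calO_{Z',z'}\to\calO_{W',w'}$ is flat because $g'$ is. Hence $\calO_{Z,z}\to\calO_{W,w}$ is flat, which proves (xv).

Quasi-smoothness is flatness together with geometric regularity of the fibers, and the latter is insensitive to ground field extension \cite[5.3.4, \S2.6]{Duc18}. This gives (xvi). Property (xvii) is the conjunction of (ii) and (xvi).
\end{proof}

\subsection*{Tate-flat covers and ground field extensions}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Lemma~\ref{tate} and Theorem~\ref{lift}, Tate-flat covers and the maps $Y_K\to Y$ are both properly surjective and $G$-surjective. So Theorems~\ref{surdesc}, \ref{Gdesc}, \ref{propdesc} and~\ref{flatdesc} apply and give (i)--(xvii).

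Property (xviii) is the conjunction of (iii), (viii) and (xv), see \cite[3.3.4]{Ber93} and \cite[4.3.1]{Duc18}. Property (xix) is the conjunction of (iv) and (xviii). Indeed, an \'etale monomorphism is injective, and locally on the source and target it is a flat closed immersion, hence a local isomorphism. Finally, (xx) is the conjunction of (i) and (xix).
\end{proof}

\begin{remark}
The implication from $g_K$ to $g$ uses neither (F) nor Lemma~\ref{tube}. For boundaryless morphisms it follows from Theorem~\ref{lift}, Lemma~\ref{points} and the argument with $\bfA^n_Y$ in Theorem~\ref{Gdesc}.
\end{remark}

\subsection*{Counterexamples}

\begin{proof}[Proof of Theorem~\ref{main2}]
The positive assertions are contained in Theorems~\ref{surdesc}, \ref{Gdesc}, \ref{propdesc} and~\ref{flatdesc}. For the negative ones we recall the examples of \cite[3.1--3.3]{CT}. Let $D=\calM(k\{t\})$ and consider
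\begin{gather*}
f_1\colon\{|t|=1\}\amalg\{|t|<1\}\to D,\qquad f_2\colon\{0\}\amalg(D-\{0\})\to D,\\
f_3\colon\calM(k)\to\calM(k[t]/(t^2)).
\end{gather*}
These are bijective monomorphisms. The first is flat, the second is $G$-surjective by Lemma~\ref{points} and (R2), and the third is properly surjective. The base change of $f_i$ along itself is an isomorphism, so a property that $f_i$ lacks does not descend along $f_i$.

Now $f_2$ and $f_3$ are not flat, so they lack (xv)--(xx). The maps $f_1$ and $f_2$ are not topologically closed, so they lack (x) and (xii)--(xiv). Since $\{|t|=1\}$ is not a neighborhood of the Gauss point, (R1) and (R2) show that $f_1$ lacks (v) and (vii), hence also (viii) and (xviii)--(xx).

For the separation properties, glue two copies of $D$ and project to $D$. Gluing along $\{|t|<1\}$ (resp.\ $D-\{0\}$) violates (ix) and (xi), but the base change along $f_1$ (resp.\ $f_2$) is separated. Gluing along $\{|t|=1\}$ violates (vi) at the Gauss point, but the base change along $f_1$ is separated.
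\end{proof}

\section{Descent of goodness}\label{goodsec}

\subsection*{Descent of affineness}
In graded rings we consider only homogeneous elements, ideals and polynomials, and valuation rings are graded ones. We use two facts from \cite[\S1]{Tem04}. A valuation ring of a graded field extends to any larger graded field. The integral closure of a graded subring in a graded field is the intersection of the valuation rings containing it.

If $E$ is a graded field and $T$ is a variable of any degree, then division with remainder shows that the ideals of $E[T]$ are principal. As usual, it follows that $E[T]$ is integrally closed in its graded fraction field $E(T)$, and that minimal polynomials and splitting fields exist.

For any family $T$ of variables and any $\calO\in\bfP_{E/\kappa}$ with valuation $|\ |$, the Gauss formula $|\sum a_IT^I|=\max|a_I|$ defines an extension $\calO^\natural\in\bfP_{E(T)/\kappa(T)}$. In particular, $\bfP_{E(T)/\kappa(T)}\to\bfP_{E/\kappa}$ is onto.

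\begin{lemma}\label{affine}
A non-empty open subset $U\subseteq\bfP_{E/\kappa}$ is affine in each of the following cases:

{\rm(1)} its preimage in $\bfP_{F/\kappa}$ is affine for some extension $F/E$ of graded fields;

{\rm(2)} its preimage in $\bfP_{E(T)/\kappa(T)}$ is affine for some family $T$ of variables.
\end{lemma}
\begin{proof}
Let $b_1,\dots,b_n$ define the affine preimage. Since $U$ is open, a valuation ring of $E$ that contains a member of $U$ is itself in $U$. In particular, $E\in U$.

(1) A ring $\calO\in\bfP_{E/\kappa}$ lies in $U$ if and only if all the $b_i$ are integral over $\calO$. Indeed, if $\calO\in U$, then every valuation ring of $F$ containing $\calO$ restricts to a member of $U$, and so contains the $b_i$. Conversely, if the $b_i$ are integral over $\calO$, then an extension of $\calO$ to $F$ contains them, and so $\calO\in U$.

Taking $\calO=E$, we see that $b_i$ is algebraic over $E$. Let $p_i$ be its minimal polynomial. If $b_i$ is integral over $\calO$, then so are all roots of $p_i$, and hence the coefficients of $p_i$ lie in $\calO$. The converse is clear. Thus $U$ is the affine set defined by the coefficients of $p_1,\dots,p_n$.

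(2) The $b_i$ lie in $E(S)$ for a finite subfamily $S$ of $T$. Since $\bfP_{E(T)/\kappa(T)}\to\bfP_{E(S)/\kappa(S)}$ is onto, they also define the preimage of $U$ in $\bfP_{E(S)/\kappa(S)}$. So we may assume that $T$ is finite and then, by induction, that it is a single variable.

Let $R$ be the localization of $E[T]$ at the non-zero elements of $\kappa[T]$. It is integrally closed in $E(T)$. A valuation ring of $E(T)$ containing $R$ contains $\kappa(T)$ and restricts to $E\in U$, so it contains the $b_i$. Hence $b_i\in R$. Non-zero elements of $\kappa[T]$ are units in every member of $\bfP_{E(T)/\kappa(T)}$, so we may clear denominators and assume that $b_i\in E[T]$. Now $\calO\in U$ if and only if all $b_i$ lie in $\calO^\natural$, that is, if and only if all their coefficients lie in $\calO$.
\end{proof}

\subsection*{Good spaces}

\begin{proof}[Proof of Theorem~\ref{main3}]
If $Y$ is good, then clearly so is $Y_K$, and so is the source of any boundaryless morphism to $Y$, by definition \cite[1.5.3(ii)]{Ber93}. For descent, fix $y\in Y$. Let $U$ be the image of $\wt Y_y\to\bfP_y$, which is open and non-empty. By (R4), we must show that this map is injective and that $U$ is affine.

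(1) Choose $y'\in\Int(Y'/Y)$ over $y$. By (R2) and (R4), the base change of $\wt Y_y\to\bfP_y$ along the surjection $\bfP_{y'}\to\bfP_y$ is injective with affine image. So $\wt Y_y\to\bfP_y$ is injective, and $U$ is affine by Lemma~\ref{affine}(1).

(2) Choose a maximal family $(t_i)$ in $K^\times$ whose reductions are algebraically independent over $\wt k$, and put $r_i=|t_i|$. For an analytic extension $L$ of $k$, let $L_r$ be the completion of $L(T)$ for the Gauss norm with $|T_i|=r_i$. Its graded reduction is $\wt L(T)$, with $T_i$ of degree $r_i$. By independence, $T_i\mapsto t_i$ embeds $k_r$ isometrically into $K$. By maximality, $\wt K$ is algebraic over $\wt k(T)$.

The subfields $\calH(y)$ and $k_r$ of $\calH(y)_r$ generate a dense subfield, so they define a point $y_1\in Y_{k_r}$ over $y$ with $\calH(y_1)=\calH(y)_r$. Let $y_2\in Y_K$ be any point over $y_1$, and put $E=\wt{\calH(y)}$ and $F=\wt{\calH(y_2)}$. A valuation ring of $F$ that contains $\wt k(T)$ contains its algebraic extension $\wt K$. Hence $\bfP_{y_2}\to\bfP_y$ is the composition of the surjections
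\[
\bfP_{F/\wt k(T)}\to\bfP_{E(T)/\wt k(T)}\to\bfP_{E/\wt k}.
\]
By (R3) and (R4), the base change of $\wt Y_y\to\bfP_y$ along this composition is injective with affine image. So $\wt Y_y\to\bfP_y$ is injective. The preimage of $U$ in the middle term is affine by Lemma~\ref{affine}(1), and then $U$ is affine by Lemma~\ref{affine}(2).
\end{proof}

\end{document}
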